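\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Impossibility of classification for cubic NLS systems]
{Impossibility of a complete classification of the large-time behavior of
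solutions to cubic nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider systems of 1D cubic nonlinear Schr\"odinger equations with real
coefficients. Much recent work aims at reading off the large-time behavior of
small solutions from the coefficients. We prove that this cannot be done when
the number of components is large. Among the systems that conserve the mass, no
algorithm decides whether nonlinear synchronization occurs, or whether a
synchronized state is stable against a complete transfer of mass. Among general
systems, no algorithm decides whether all small solutions are global. None of
these properties is characterized by algebraic conditions, or by any effective
list of sufficient conditions. The key is a reversible cubic ODE system which
has a monotone quantity if a given Diophantine equation has no solution, and a
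destabilizing orbit otherwise.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with small solutions to the system
\begin{equation}\label{E:NLS}
 (i\partial_t+\partial_x^2)u=F(u),\quad (t,x)\in\R^{1+1},\qquad u(0)=u_0,
\end{equation}
where $u$ is $\C^N$-valued and
\begin{equation}\label{E:F}
 F_j(u)=\sum_{j_1,j_2,j_3=1}^N\lambda_{jj_1j_2j_3}\,u_{j_1}\ol{u_{j_2}}u_{j_3},
 \qquad \lambda_{jj_1j_2j_3}\in\R .
\end{equation}
The data are taken from the space $\Sigma^k$, $k\ge1$, with the norm
$\norm{\varphi}_{\Sigma^k}=\sum_{\alpha+\beta\le k}
\norm{x^\alpha\partial_x^\beta\varphi}_{L^2}$. We say that the system
\emph{conserves the mass} if
\begin{equation}\label{E:mass}
 \Im\sum_{j=1}^N\ol{z_j}F_j(z)=0\qquad\text{for all }z\in\C^N.
\end{equation}
In this case $\norm{u(t)}_{L^2}$ is constant and all solutions are global.

\subsection{The ODE system and the classification problem}

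For a single equation, small solutions differ from free ones by a logarithmic
phase (Ozawa \cite{Oz}, Hayashi and Naumkin \cite{HN}). For systems, the role of
this phase is played by the flow of
\begin{equation}\label{E:ODE}
 iA'=F(A).
\end{equation}
Katayama and Sakoda \cite{KS} showed, under \eqref{E:mass} and in fact for a
wider class, that a small solution is described by a one-parameter family
$A(\tau,y)$ of solutions to \eqref{E:ODE}. We write such a description in the
form
\begin{equation}\label{E:asym}
 u(t,x)=(1+t)^{-\frac12}e^{\frac{ix^2}{4(1+t)}}
 A\Bigl(\log(1+t),\frac{x}{1+t}\Bigr)+O(t^{-\frac7{10}})
 \quad\text{in }L^\infty_x .
\end{equation}

The remaining problem is to determine the behavior from the coefficients. For
$N=2$ and under \eqref{E:mass}, Masaki \cite{M1} integrated \eqref{E:ODE} in
fifteen cases and identified a phenomenon which he called nonlinear
synchronization. Without \eqref{E:mass}, small solutions may blow up (Kita
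\cite{Ki}), and the first question is that of global existence. Sufficient
conditions have been obtained from a dissipative structure \cite{LS}, from a
quartic conserved quantity \cite{M2}, and from non-polynomial conserved
quantities \cite{MSU1}; see also \cite{MSU2}. Each of them is a finite test on
the coefficients.

It is natural to ask whether this process can end in a complete classification.
We show that, for large $N$, it cannot.

\subsection{Systems with a conserved mass}

Let $N$ be even. For $z=(z',z'')\in\C^{N/2}\times\C^{N/2}$, put
\[
 z^\pm:=2^{-\frac12}(z'\pm iz''),\qquad\text{so that}\quad
 |z|^2=|z^+|^2+|z^-|^2 .
\]

\begin{definition}\label{D:ns}
Suppose \eqref{E:mass}. We say that nonlinear synchronization occurs if the
solutions to \eqref{E:ODE} have the following two properties.
\begin{enumerate}
\item (Attraction) $A^-(\tau)\to0$ as $\tau\to\infty$ whenever $A(0)$ lies
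outside a fixed complex hyperplane.
\item (Lyapunov stability) For every $\delta>0$ there is $\delta'>0$ such that
$|A^-(0)|\le\delta'|A(0)|$ implies $|A^-(\tau)|\le\delta|A(0)|$ for all
$\tau\ge0$.
\end{enumerate}
\end{definition}

For $N=2$ this is \cite[Definition 1.6]{M1} in the situation of Cases 1 and 5
there, where $u_1-iu_2$ dies out. Recall that a set $S\subset\N=\{1,2,\dots\}$
is \emph{recursively enumerable} if some algorithm lists its elements, and that
there are such sets whose complement is not recursively enumerable.

\begin{theorem}\label{T:A}
Let $S\subset\N$ be recursively enumerable. There exist an even $N$ and
nonlinearities $F^{(0)},F^{(1)},F^{(2)}$ of the form \eqref{E:F} with integer
coefficients such that, for every $m\in\N$, the system with
$F=F^{(0)}+mF^{(1)}+m^2F^{(2)}$ conserves the mass and has the following
properties.
\begin{enumerate}
\item If $m\notin S$, then nonlinear synchronization occurs. There are
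$C,\eps_0>0$ such that, if $\eps:=\norm{u_0}_{\Sigma^1}\le\eps_0$, then
\begin{equation}\label{E:stab}
 \sup_{t\ge0}\norm{u^-(t)}_{L^2}\le C\bigl(\norm{u_0^-}_{L^2}+\eps^3\bigr).
\end{equation}
Moreover, \eqref{E:asym} holds and, for every $\delta>0$,
\begin{equation}\label{E:sync}
 t^{\frac12}\norm{u^-(t,(1+t)\,\cdot)}_{L^\infty(\Omega_\delta)}\to0
 \quad\text{as }t\to\infty,
\end{equation}
where $\Omega_\delta:=\{y\in\R\ |\ |A^+_{N/2}(0,y)|\ge\delta\}$.
\item If $m\in S$, then nonlinear synchronization does not occur, and the mass
can be transferred almost completely from $u^+$ to $u^-$. Namely, for every
$\delta>0$ there is a Schwartz function $\varphi\ne0$ with
$\norm{\varphi^-}_{L^2}\le\delta\norm{\varphi}_{L^2}$ such that, for all small
$\eps>0$, the solution with $u_0=\eps\varphi$ satisfies
$\norm{u^+(t)}_{L^2}\le\delta\norm{u_0}_{L^2}$ at some time $t>0$.
\end{enumerate}
\end{theorem}

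\subsection{Systems without a conserved mass}

A change of one sign in the construction turns the transfer of mass into
blow-up.

\begin{theorem}\label{T:B}
Let $S\subset\N$ be recursively enumerable. There exist $N$ and nonlinearities
$F^{(0)},F^{(1)},F^{(2)}$ of the form \eqref{E:F} with integer coefficients such
that the following holds for $F=F^{(0)}+mF^{(1)}+m^2F^{(2)}$, $m\in\N$.
\begin{enumerate}
\item If $m\notin S$ and $\norm{u_0}_{\Sigma^1}$ is small, then the solution
exists for all $t\in\R$, obeys
$\norm{u(t)}_{L^\infty}\lesssim(1+|t|)^{-1/2}\norm{u_0}_{\Sigma^1}$, and
satisfies \eqref{E:asym} as $t\to\infty$.
\item If $m\in S$, then for every $k\ge1$ there is $C_k$ with the following
property. For all small $\eps>0$ there is $u_0$ with
$\norm{u_0}_{\Sigma^k}\le C_k\eps$ whose solution exists on $[0,T)$,
$T=\exp(\eps^{-2})-1$, and satisfies $\norm{u(t)}_{L^\infty}\to\infty$ as
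$t\uparrow T$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:main}
Consider any one of the following properties of \eqref{E:NLS}:
\begin{itemize}
\item the mass is conserved and nonlinear synchronization occurs;
\item the mass is conserved and \eqref{E:stab} holds for some $C$ and all small
data;
\item all data that are small in $\Sigma^k$ give global solutions ($k\ge1$
fixed).
\end{itemize}
There is $N$ such that no algorithm decides this property for $N$-component
systems with integer coefficients. Moreover, the set of such systems having the
property is not recursively enumerable, and the set of real coefficient vectors
having the property is not semialgebraic.
\end{corollary}

\begin{proof}
Take a recursively enumerable $S$ whose complement is not recursively
enumerable. In the family of Theorem \ref{T:A} or \ref{T:B}, the property holds
exactly for $m\in\N\setminus S$. This gives the first two claims. A
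semialgebraic set of coefficients would cut out a finite union of points and
intervals of parameters $m\in\R$, whereas $\N\setminus S$ is neither finite nor
cofinite.
\end{proof}

Thus no null condition given by polynomial equations and inequalities is
necessary and sufficient. Also, any effective list of sufficient conditions,
even an infinite one, misses some systems.

\begin{remark}
Our $N$ is very large, and the theorems say nothing about small $N$. The systems
are not claimed to be Hamiltonian. In Theorem \ref{T:A}, the part of Definition
\ref{D:ns} that depends on $m$ is the stability.
\end{remark}

\subsection{Related results and overview of the proof}

Arnold \cite{Ar} showed that the stability of an equilibrium of an ODE is
algebraically unsolvable, and later asked whether it is decidable. Korda
\cite{Ko} recently proved that Lyapunov stability is undecidable for homogeneous
polynomial vector fields of some fixed dimension and degree. Shevchenko, Liu,
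and Liu \cite{SLL} proved the same for global asymptotic stability, including
degree three. For the undecidability of the blow-up of an individual solution,
see \cite{BH,Hu}.

These results do not apply to \eqref{E:ODE}. Our vector fields have to be cubic
and gauge invariant, and in Theorem \ref{T:A} norm-preserving. Since the
coefficients are real, they also have to be reversible. This is the main
obstacle. Lowering the degree creates new variables, and hence spurious orbits.
These cannot be removed by damping, because a reversible system that is stable
forward in time is also stable backward.

We use two copies $a$ and $b$ of the new variables. A spurious orbit is not
damped but is forced to move mass from $a$ to $b$. On the genuine orbits, the
direction of the transfer is governed by a Diophantine equation. If the equation
has no solution, then $\log(|a|^2/|b|^2)$ is monotone up to a bounded
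correction, and this controls all orbits in both time directions.

Several ideas are borrowed. Detecting integers by a periodic function goes back
to Richardson \cite{Ri}. The embedding of a flow on a torus through its Fourier
modes appears in Torres de Lizaur \cite{TL}, following the universality program
of Tao \cite{Ta}; a related Veronese lifting is used in \cite{SLL}. Our global
existence argument follows \cite{HN,LSo}, and is analogous to a theorem of Keir
\cite{Ke} on wave equations, which has an additional stability hypothesis. The
construction of a solution backward from a refined ODE blow-up profile is the
method of \cite{CMZ,CHM,Ki} for single equations. The only non-elementary result
used in the proofs is Matiyasevich's theorem.

Section \ref{S:torus} encodes $S$ in a flow on a torus. Section \ref{S:cubic}
converts this flow into cubic ODE systems. Theorems \ref{T:A} and \ref{T:B} are
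proved in Sections \ref{S:A} and \ref{S:B}, respectively.

\section{A flow on a torus}\label{S:torus}

Fix a recursively enumerable set $S$. By Matiyasevich's theorem \cite{Ma}, there
are $n\ge1$ and $P\in\Z[\omega_1,\dots,\omega_n]$ such that
\begin{equation}\label{E:DPRM}
 m\in S\iff P(\ell)=0\ \text{ for some }\ell\in\Z_{\ge0}^n\text{ with }\ell_1=m.
\end{equation}
Choose integers $d\ge\max(1,\deg P)$ and $K\ge1$ such that
\begin{equation}\label{E:Lip}
 |P(\omega)-P(\omega')|\le KM^d\max_j|\omega_j-\omega_j'|
 \qquad(\omega,\omega'\in[0,2M]^n,\ M\ge1).
\end{equation}
Let $\T=(\R/2\pi\Z)^{2n+3}$, with coordinates
$\theta=(\theta_0,\dots,\theta_{2n+2})$. The last $n+2$ angles serve as
parameters through
\[
 \xi_j=\tfrac{1-\cos\theta_{n+j}}2\quad(1\le j\le n),\qquad
 \kappa=\tfrac{1-\cos\theta_{2n+1}}2,\qquad
 \eta=\tfrac{1-\cos\theta_{2n+2}}2 .
\]
We write $\omega=\xi/\kappa$ when $\kappa>0$. Define the vector field
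\[
 X=(\eta+1-\cos\theta_0)\Bigl(\kappa\,\partial_{\theta_0}
 +\sum_{j=1}^n\xi_j\,\partial_{\theta_j}\Bigr)
\]
and, for $m\in\N$, the functions
\begin{gather*}
 g_0=\kappa^{2d+3}\eta^2,\qquad
 g_j=5K\kappa^{-d}g_0\,(1-e^{i\theta_j})\quad(1\le j\le n),\\
 g_{n+1}=5g_0P(\omega),\qquad g_{n+2}=5g_0(\omega_1-m),\qquad
 G=\sum_{j=1}^{n+2}|g_j|^2 .
\end{gather*}
The $g_j$ and the components of $X$ are trigonometric polynomials with rational
Fourier coefficients. Only $g_{n+2}$ depends on $m$, and it is affine in $m$.

\begin{lemma}\label{L:psi}
There is $\psi\in C^1(\T)$, independent of $m$, such that
$|\nabla\psi|\lesssim g_0$ and
\begin{equation}\label{E:sub}
 X\psi\le G-5g_0^2\quad\text{on }\T\qquad\text{for every }m\notin S.
\end{equation}
\end{lemma}

\begin{proof}
Where $\kappa\eta>0$, put
\[
 \psi_j=\frac1{2\kappa}\int_0^{2\pi}
 \frac{\cos(\theta_j+\omega_jr)}{\eta+1-\cos(\theta_0+r)}\,dr,\qquad
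 \psi=50K^2\kappa^{-2d}g_0^2\sum_{j=1}^n\psi_j .
\]
We have $|\psi_j|\lesssim(\kappa\eta)^{-1}$ and
$|\nabla\psi_j|\lesssim\kappa^{-3}\eta^{-2}$. Since
$\kappa^{-2d}g_0^2=\kappa^{2d+6}\eta^4$, it follows that
$|\psi|\lesssim\kappa^2\eta^2$ and $|\nabla\psi|\lesssim g_0$. Hence $\psi$
extends by zero to a $C^1$ function, and \eqref{E:sub} is trivial where
$\kappa\eta=0$.

Let $\kappa\eta>0$. The operator
$\kappa\partial_{\theta_0}+\xi_j\partial_{\theta_j}$ acts on the integrand as
$\kappa\,\partial_r$. Therefore
$X\psi_j=\frac12(\cos(\theta_j+2\pi\omega_j)-\cos\theta_j)$, and
\[
 \cos\theta_j+X\psi_j=\cos(\pi\omega_j)\cos(\theta_j+\pi\omega_j)
 \le|\cos\pi\omega_j|\le1-2\dist(\omega_j,\Z)^2 .
\]
With $\Delta=\max_j\dist(\omega_j,\Z)$, this gives
\[
 g_0^{-2}(G-X\psi)\ge25P(\omega)^2+25(\omega_1-m)^2+100K^2\kappa^{-2d}\Delta^2 .
\]
If $\Delta>\kappa^d/(2K)$, the last term exceeds $25$. Otherwise, let
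$\ell\in\Z^n_{\ge0}$ be a lattice point nearest to $\omega$. By \eqref{E:Lip}
with $M=1/\kappa$, we have $|P(\omega)-P(\ell)|\le\frac12$, and clearly
$|\omega_1-\ell_1|\le\frac12$. As $m\notin S$, one of the integers $P(\ell)$ and
$\ell_1-m$ is nonzero. Hence the right hand side is at least $25/4$.
\end{proof}

\begin{lemma}\label{L:orbit}
If $m\in S$, then $X$ has a periodic orbit $\theta(s)$, of period $T$, on which
$g_0$ is a positive constant and $\int_0^T(g_0^2-G)\,ds>0$.
\end{lemma}

\begin{proof}
Take $\ell$ as in \eqref{E:DPRM}. Fix the parameter angles so that
$\kappa=1/\max_j\ell_j$, $\xi=\kappa\ell$, and $\eta>0$ is small. The curve
$\theta_j=\ell_j\theta_0$ $(1\le j\le n)$ is a closed orbit, and its period
\[
 T=\int_0^{2\pi}\frac{d\theta_0}{\kappa(\eta+1-\cos\theta_0)}
\]
tends to infinity as $\eta\to0$. On this orbit $g_{n+1}=g_{n+2}=0$, and
\[
 1-\cos\theta_j\le\ell_j^2(1-\cos\theta_0)\le\ell_j^2\kappa^{-1}\tfrac{d\theta_0}{ds}.
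\]
Hence $\int_0^TG\,ds\le100\pi K^2\kappa^{-2d-1}|\ell|^2g_0^2$, which is less
than $Tg_0^2$ for small $\eta$.
\end{proof}

\section{Construction of the cubic ODE systems}\label{S:cubic}

From now on we write $f=-iF$, so that \eqref{E:ODE} reads $A'=f(A)$. We first
allow complex coefficients, and return to real ones in Section \ref{SS:real}.

\subsection{The vector field}

Let $\Lambda=\{-D,\dots,D\}^{2n+3}$, $D\ge1$, contain all frequencies of $X$ and
of the $g_j$, and let $N_0=\#\Lambda$. We equip $\C^\Lambda$ with the product
$\langle a,b\rangle=\sum_\alpha a_\alpha\ol{b_\alpha}$. Put
\[
 \Phi(\theta)=N_0^{-1/2}(e^{i\alpha\cdot\theta})_{\alpha\in\Lambda},\qquad
 g[a]=N_0^{1/2}\sum_{\alpha}\hat g_\alpha a_\alpha
 \quad\text{for }g=\sum_{\alpha\in\Lambda}\hat g_\alpha e^{i\alpha\cdot\theta}.
\]
Then $|\Phi(\theta)|=1$ and $g[\Phi(\theta)]=g(\theta)$. For $a,b\in\C^\Lambda$,
define
\begin{equation}\label{E:Q}
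 Q(a,b)=\sum_{\alpha,\beta}|a_\alpha b_\beta-a_\beta b_\alpha|^2
 +\sum_{\alpha-\beta=\alpha'-\beta'}
 |a_\alpha\ol{b_\beta}-a_{\alpha'}\ol{b_{\beta'}}|^2 ,
\end{equation}
where all indices run over $\Lambda$. Note that
$Q(ca,c'b)=|c|^2|c'|^2Q(a,b)$ for $c,c'\in\C$, and that $Q$ is invariant under
the torus action $(a_\alpha,b_\alpha)\mapsto
e^{i\alpha\cdot\theta}(a_\alpha,b_\alpha)$.

\begin{lemma}\label{L:Q}
On the product of the unit spheres, the zero set of $Q$ is
$\mathcal Z=\{(c\Phi(\theta),c'\Phi(\theta))\ |\ \theta\in\T,\ |c|=|c'|=1\}$,
and $\dist((a,b),\mathcal Z)\lesssim Q(a,b)^{1/2}$.
\end{lemma}

\begin{proof}
The first sum in \eqref{E:Q} vanishes exactly when $b$ is a multiple of $a$.
The second then vanishes exactly when $a_\alpha\ol{a_\beta}$ depends only on
$\alpha-\beta$. This means that $|a_\alpha|$ is constant and that the ratio of
neighboring entries is constant in each direction. Thus the zero set is
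$\mathcal Z$.

By compactness, it remains to show that the kernel of the linearized constraints
is tangent to $\mathcal Z$. By symmetry we may work at $a=b=\Phi(0)$. Let
$(\dot a,\dot b)$ be tangent to the spheres and lie in this kernel. The first
sum shows that $\dot a_\alpha-\dot b_\alpha$ is independent of $\alpha$. The
second then shows that $\dot a_\alpha+\ol{\dot a_\beta}$ depends only on
$\alpha-\beta$. So $\Re\dot a_\alpha$ and $\Re\dot b_\alpha$ are constant, hence
zero by tangency, and $\Im\dot a_\alpha$ is affine in $\alpha$. Such a vector is
tangent to $\mathcal Z$.
\end{proof}

Introduce the quadratic quantities
\[
 V=\Re\bigl(X[a]\,\ol{1[a]}+X[b]\,\ol{1[b]}\bigr)\in\R^{2n+3},\qquad
 H_j=g_j[a]\,\ol{g_j[b]},\qquad H=\sum_{j=1}^{n+2}H_j,
\]
where $1$ is the constant function, and write
$L_Va=((\alpha\cdot V)a_\alpha)_{\alpha\in\Lambda}$. For $\gamma=\pm1$ and
$0<\lambda\le m^{-2}$, we consider the system
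\begin{equation}\label{E:sys}
\left\{
\begin{aligned}
 a'&=iL_Va-\nabla_aQ+\lambda(H_0-H)\,b-|b_*|^2a,\\
 b'&=iL_Vb+\nabla_bQ+\lambda\ol{(H+\gamma H_0)}\,a+|a_*|^2b,\\
 a_*'&=-(|b|^2+|b_*|^2)a_*,\qquad b_*'=(|a|^2+|a_*|^2)b_*
\end{aligned}
\right.
\end{equation}
for $a,b\in\C^\Lambda$ and $a_*,b_*\in\C$. The gradients are taken with respect
to $\Re\langle\cdot,\cdot\rangle$. When $\gamma=1$, we set $a_*=b_*=0$ and drop
the last line. Every monomial on the right hand side is of the type appearing in
\eqref{E:F}.

The subspaces $\{a=0\}$ and $\{b=0\}$ are invariant. Outside them, put
\[
 R_a=|a|^2,\quad R_b=|b|^2,\quad\rho=R_a+R_b,\quad
 \delta=\Bigl(\frac{Q(a,b)}{R_aR_b}\Bigr)^{\frac12},\quad
 E_j=\frac{\Re(H_j\langle b,a\rangle)}{R_aR_b},
\]
and $E=\sum_{j\ge1}E_j$. Since
$\Re\langle\nabla_aQ,a\rangle=\Re\langle\nabla_bQ,b\rangle=2Q$, we have
\begin{equation}\label{E:R}
\begin{aligned}
 R_a'&=2R_aR_b\bigl(\lambda(E_0-E)-2\delta^2\bigr)-2|b_*|^2R_a,\\
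 R_b'&=2R_aR_b\bigl(\lambda(E+\gamma E_0)+2\delta^2\bigr)+2|a_*|^2R_b .
\end{aligned}
\end{equation}
In particular, $\rho+|a_*|^2+|b_*|^2$ is conserved if $\gamma=-1$.

\subsection{A monotone quantity}

In this subsection, the constants are independent of $m$ and $\lambda$.

Let $\alpha^{(j)}\in\Lambda$ be the $j$-th unit vector. By Lemma \ref{L:Q},
there is $\delta_0>0$ such that $a_0$ and all $a_{\alpha^{(j)}}$ are nonzero
when $\delta\le2\delta_0$. In this region we define $\theta=\theta(a,b)\in\T$ by
$\theta_j=\arg(a_{\alpha^{(j)}}\ol{a_0})$. If $\delta>2\delta_0$, we put
$\theta=0$. In both cases, Lemma \ref{L:Q} gives unimodular $c,c'$ with
\begin{equation}\label{E:close}
 c\,a/|a|=\Phi(\theta)+O(\delta),\qquad c'\,b/|b|=\Phi(\theta)+O(\delta).
\end{equation}
Below, $X$, $g_j$, $G$, and $\psi$ are evaluated at this $\theta$. Take a smooth
$\chi_0$ equal to $1$ on $[0,\delta_0^2]$ and to $0$ on $[2\delta_0^2,\infty)$,
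and set
\[
 \Psi=\log(R_a/R_b)+\lambda\tilde\psi,\qquad
 \tilde\psi=\chi_0(\delta^2)\,\psi(\theta).
\]
The function $\tilde\psi$ is bounded, is of class $C^1$, and depends only on the
lines $\C a$ and $\C b$.

\begin{proposition}\label{P:mono}
There is an integer $K_0\ge1$ such that, if $\lambda=(K_0m^2)^{-1}$ and
$m\notin S$, then every solution to \eqref{E:sys} with $a,b\ne0$ satisfies
\begin{equation}\label{E:mono}
 \Psi'\le-\rho\,(\lambda g_0^2+\delta^2).
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1}. The quantity $E_j$ does not change when $a$ and $b$ are
multiplied by nonzero complex numbers. The Fourier coefficients of $g_j$ are
$O(m)$, and $\delta$ is bounded. Hence \eqref{E:close} gives
$E_j=|g_j|^2+O(m|g_j|\delta+m^2\delta^2)$, and so
\begin{equation}\label{E:Ej}
 \bigl|E_j-|g_j|^2\bigr|\le\tfrac12|g_j|^2+Cm^2\delta^2 .
\end{equation}
Combining this with \eqref{E:R}, we obtain
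\begin{equation}\label{E:ratio}
\begin{aligned}
 \bigl(\log(R_a/R_b)\bigr)'&\le2\rho\bigl(\lambda(|E_0|-E)-2\delta^2\bigr)\\
 &\le\rho\bigl(3\lambda g_0^2-\lambda G+(C\lambda m^2-4)\delta^2\bigr).
\end{aligned}
\end{equation}

\noindent{\bf Step 2}. We estimate $\tilde\psi'$. The terms $iL_Va$ and $iL_Vb$
generate the torus action. They leave $\delta$ unchanged and, where
$\delta\le2\delta_0$, translate $\theta$ with the velocity
$V=\rho(X+O(\delta))$.

Of the other terms in $a'$, only the component orthogonal to $a$ affects the
line $\C a$. Since $Q$ is a sum of squares of real-bilinear expressions,
$|\nabla_aQ|\lesssim|b|Q^{1/2}=|a|R_b\delta$. The component of $b$ orthogonal to
$a$ is $O(|b|\delta)$ by \eqref{E:close}, and
$\lambda(|H_0|+|H|)\lesssim|a||b|$. Thus these terms move $\C a$ with the speed
$O(\rho\delta)$. The same holds for $\C b$.

If $\delta\le\delta_0$, it follows that $\theta'=\rho(X+O(\delta))$. Since
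$|\nabla\psi|\lesssim g_0$, we get $\tilde\psi'=\rho(X\psi+O(g_0\delta))$. If
$\delta>\delta_0$, then $|\tilde\psi'|+\rho|X\psi|\lesssim\rho\lesssim\rho\delta^2$.
In both cases, \eqref{E:sub} yields
\[
 \tilde\psi'\le\rho\,(X\psi+g_0^2+C\delta^2)\le\rho\,(G-4g_0^2+C\delta^2).
\]
Multiply this by $\lambda$ and add \eqref{E:ratio}. We find
$\Psi'\le\rho(-\lambda g_0^2+(C\lambda m^2-4)\delta^2)$, which gives
\eqref{E:mono} for large $K_0$.
\end{proof}

We fix $\lambda=(K_0m^2)^{-1}$ from now on.

\subsection{The behavior of the solutions}

\begin{proposition}\label{P:cons}
Let $\gamma=-1$. Write $A^-=(a,a_*)$, $A^+=(b,b_*)$, and $A=(A^-,A^+)$.
\begin{enumerate}
\item If $m\notin S$, then every solution satisfies
\begin{equation}\label{E:ODEstab}
 |A^-(\tau)|\le C|A^-(0)|\qquad(\tau\ge0).
\end{equation}
If $b_*(0)\ne0$ in addition, then
\begin{equation}\label{E:ODEattr}
 |A^-(\tau)|^2\le C\tau^{-1}\log\bigl(|A(0)|/|b_*(0)|\bigr)\qquad(\tau>0).
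\end{equation}
\item If $m\in S$, there is a solution with $|A|=1$ such that $A^-(\tau)\to0$ as
$\tau\to-\infty$ and $A^+(\tau)\to0$ as $\tau\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P:grow}
Let $\gamma=1$ and write $A=(a,b)$.
\begin{enumerate}
\item If $m\notin S$, then every solution is global and satisfies
$|A(\tau)|\le C|A(0)|$ for all $\tau\in\R$.
\item If $m\in S$, there are $\Gamma>1$ and a nonzero solution on $(-\infty,0)$
such that
\begin{equation}\label{E:DSS}
 A(\Gamma^{-2}\tau)=\Gamma A(\tau)\qquad(\tau<0).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Propositions \ref{P:cons} and \ref{P:grow}]
\noindent{\bf Step 1} ($m\notin S$, $\gamma=-1$). The modulus $|a_*|$ is
nonincreasing and $|b_*|$ is nondecreasing. If $a\equiv0$ or $b\equiv0$, then
$|a|$ is nonincreasing and \eqref{E:ODEstab} is clear. Otherwise,
\eqref{E:mono} gives $(R_a/R_b)(\tau)\le C(R_a/R_b)(0)$, and hence
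$(R_a/\rho)(\tau)\le C(R_a/\rho)(0)$. By the conservation law,
$\rho(\tau)\le\rho(0)+|a_*(0)|^2$. Thus
$R_a(\tau)\le C(R_a(0)+|a_*(0)|^2)$, which proves \eqref{E:ODEstab}.

Next, apply \eqref{E:ODEstab} from each initial time in $[0,\tau]$. As
$(\log|b_*|)'=|A^-|^2$, we get
\[
 \tau|A^-(\tau)|^2\le C\int_0^\tau|A^-|^2=C\log\frac{|b_*(\tau)|}{|b_*(0)|},
\]
and \eqref{E:ODEattr} follows.

\noindent{\bf Step 2} ($m\notin S$, $\gamma=1$). If $a\equiv0$ or $b\equiv0$,
then $\rho$ is constant. Otherwise $\rho'=4\lambda E_0R_aR_b$ by \eqref{E:R}.
We have $\lambda|E_0|\lesssim\lambda g_0^2+\delta^2$ by \eqref{E:Ej}, and
\[
 R_aR_b\le\rho^2e^{-|\log(R_a/R_b)|}\lesssim\rho^2e^{-|\Psi|}.
\]
Therefore \eqref{E:mono} gives
\[
 |(\log\rho)'|\le-Ce^{-|\Psi|}\Psi'.
\]
Since $\Psi$ is monotone, the total variation of $\log\rho$ over the whole
lifespan is at most $C\int_\R e^{-|r|}dr$. This proves Proposition \ref{P:grow}
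(1).

\noindent{\bf Step 3} ($m\in S$). We look for solutions with $a_*=b_*=0$ and
\[
 a=\sqrt{\rho\mu}\,\Phi(\theta),\qquad b=\sqrt{\rho(1-\mu)}\,\Phi(\theta),
 \qquad0<\mu<1 .
\]
At such points $\nabla Q=0$, $V=\rho X(\theta)$, and $H_j=|a||b||g_j(\theta)|^2$.
In the time variable $s$ given by $ds=\rho\,d\tau$, the system \eqref{E:sys}
becomes
\begin{gather*}
 \frac{d\theta}{ds}=X(\theta),\qquad
 \frac{d\log\rho}{ds}=2\lambda(1+\gamma)g_0^2\,\mu(1-\mu),\\
 \frac{d\mu}{ds}=2\lambda\mu(1-\mu)
 \bigl((g_0^2-G)(1-\mu)-(G+\gamma g_0^2)\mu\bigr).
\end{gather*}
Let $\theta(s)$ be the $T$-periodic orbit of Lemma \ref{L:orbit}.

If $\gamma=-1$, we may take $\rho=1$. Then
$\frac{d}{ds}\log\frac\mu{1-\mu}=2\lambda(g_0^2-G)$ has a positive mean. So
$\mu\to0$ as $s\to-\infty$ and $\mu\to1$ as $s\to\infty$, which proves
Proposition \ref{P:cons} (2).

If $\gamma=1$, consider the time-$T$ map of the equation for $\mu$ on $[0,1]$.
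It fixes $0$ and $1$, with the multipliers
$\exp(2\lambda\int_0^T(g_0^2-G)\,ds)$ and $\exp(2\lambda\int_0^T(g_0^2+G)\,ds)$.
Both exceed $1$, so there is a fixed point in $(0,1)$. For the corresponding
periodic $\mu$, we have $\rho(s+T)=\Gamma^2\rho(s)$ with $\Gamma>1$. The time
$\tau(s)=-\int_s^\infty\rho^{-1}$ runs over $(-\infty,0)$, and
$\tau(s+T)=\Gamma^{-2}\tau(s)$. This gives \eqref{E:DSS}.
\end{proof}

\subsection{Systems with real integer coefficients}\label{SS:real}

The coefficients of $F=if$ are real if and only if $f(\bar z)=-\ol{f(z)}$. In
the unitary coordinates $(z^-,z^+)$, conjugation acts as
$\iota(z^-,z^+)=(\ol{z^+},\ol{z^-})$. So the condition is
\begin{equation}\label{E:rev}
 f\circ\iota=-\iota\circ f .
\end{equation}

For Theorem \ref{T:A}, we take \eqref{E:sys} with $\gamma=-1$, $z^-=(a,a_*)$,
and $z^+=(b,b_*)$. The Fourier coefficients of $X$ and of the $g_j$ are real.
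Hence $V$, $H_j$, and $Q$ are invariant under $(a,b)\mapsto(\bar b,\bar a)$, and
\eqref{E:rev} follows term by term. The conservation law is \eqref{E:mass}.

For Theorem \ref{T:B}, let $f_1$ be the right hand side of \eqref{E:sys} with
$\gamma=1$, and take
\[
 f(z^-,z^+)=\Bigl(f_1(z^-),\,-\ol{f_1(\ol{z^+})}\Bigr).
\]
Then \eqref{E:rev} holds. If $A$ solves this system, then $A^-(\tau)$ and
$\ol{A^+(-\tau)}$ solve \eqref{E:sys}. The bound in Proposition \ref{P:grow} (1)
holds in both time directions, so it carries over to $f$. Part (2) carries over
by taking $A^+=0$.

In both cases, $\lambda^{-1}F=K_0m^2F$ is a polynomial of degree at most two in
$m$. Its coefficients, in the coordinates $z$, are real and lie in
$\mathbb Q(i)$, hence are rational. We multiply by a common denominator. A
positive factor only rescales time in \eqref{E:ODE}. We have thus obtained two
families $F^{(0)}+mF^{(1)}+m^2F^{(2)}$ with integer coefficients, satisfying the
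conclusions of Propositions \ref{P:cons} and \ref{P:grow}, respectively.

\section{Proof of Theorem \ref{T:A}}\label{S:A}

Let $U(t)=e^{it\partial_x^2}$. It is a strongly continuous group on the algebra
$\Sigma^k$. Hence \eqref{E:NLS} is locally well-posed in $\Sigma^k$, and a
solution persists as long as its $L^\infty$ norm is bounded. Define $v$ by
\begin{equation}\label{E:lens}
 u(t,x)=(1+t)^{-\frac12}e^{\frac{ix^2}{4(1+t)}}v(\tau,y),\qquad
 \tau=\log(1+t),\quad y=\frac{x}{1+t},
\end{equation}
and put $w(\tau)=U(e^{-\tau})v(\tau)$. Then \eqref{E:NLS} is equivalent to
either of
\begin{equation}\label{E:vw}
 \partial_\tau v=ie^{-\tau}\partial_y^2v+f(v),\qquad
 \partial_\tau w=U(e^{-\tau})f\bigl(U(-e^{-\tau})w\bigr).
\end{equation}
Note that $u_0=e^{ix^2/4}U(-1)w(0)$. When $N$ is even, we also have
$\norm{u^\pm(t)}_{L^2}=\norm{w^\pm(\tau)}_{L^2}$.

\subsection{Reduction to the ODE system}

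The next result requires no conserved quantity.

\begin{proposition}\label{P:global}
Suppose that every solution to \eqref{E:ODE} exists for $\tau\ge0$ and satisfies
$|A(\tau)|\le C_0|A(0)|$. If $\eps=\norm{u_0}_{\Sigma^1}$ is small, then $u$
exists for $t\ge0$ and $\norm{u(t)}_{L^\infty}\lesssim\eps(1+t)^{-1/2}$.
Moreover, there is a family $A(\cdot,y)$ of solutions to \eqref{E:ODE} such that
\begin{equation}\label{E:wA}
 \norm{w(\tau)-A(\tau)}_{L^2\cap L^\infty}\lesssim\eps^3e^{-\tau/5},
\end{equation}
and \eqref{E:asym} holds.
\end{proposition}

\begin{proof}
Suppose that $\norm{v}_{L^\infty}\le M\eps$ on $[0,\tau_1]$. Here $M$ is chosen
below, and $\eps$ is small depending on $M$. Gronwall's inequality gives
\[
 \norm{v(\tau)}_{H^1}\le C\eps e^{CM^2\eps^2\tau}\le C\eps e^{\tau/20}.
\]
Since $\norm{(U(t)-1)\varphi}_{L^2\cap L^\infty}\lesssim
t^{1/4}\norm{\varphi}_{H^1}$ for $0\le t\le1$, we obtain
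\begin{equation}\label{E:v-w}
 \norm{v-w}_{L^2\cap L^\infty}\le C\eps e^{-\tau/5}.
\end{equation}
In the same way, $\partial_\tau w=f(w)+r$, where
\[
 r=(U(e^{-\tau})-1)f(v)+f(v)-f(w),\qquad
 \norm{r}_{L^2\cap L^\infty}\le C_M\eps^3e^{-\tau/5}.
\]

Fix $y$ and $\tau_2\le\tau_1$. Let $A_{\tau_2}$ solve \eqref{E:ODE} with
$A_{\tau_2}(\tau_2)=w(\tau_2,y)$, and follow it \emph{backward} in time. As long
as $|A_{\tau_2}-w|\le\eps$, both functions lie in a ball of radius $C_M\eps$. On
this ball $f$ has Lipschitz constant at most $1/10$. Hence
\begin{equation}\label{E:shadow}
 |A_{\tau_2}(\tau)-w(\tau,y)|
 \le\int_\tau^{\tau_2}e^{(\tau'-\tau)/10}|r(\tau',y)|\,d\tau'
 \le C_M\eps^3e^{-\tau/5}.
\end{equation}
By continuity, this holds for all $\tau\in[0,\tau_2]$. The assumption now gives
\[
 |w(\tau_2,y)|\le C_0|A_{\tau_2}(0)|
 \le C_0\bigl(\norm{w(0)}_{L^\infty}+C_M\eps^3\bigr).
\]
Together with \eqref{E:v-w}, this shows $\norm{v}_{L^\infty}\le C_1\eps$ on
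$[0,\tau_1]$, with $C_1$ independent of $M$. The choice $M=2C_1$ closes the
bootstrap. So the solution is global and has the stated decay.

For $\tau_2<\tau_3$, we use \eqref{E:shadow} for $A_{\tau_3}$ at time $\tau_2$
and then Gronwall's inequality. This gives
$|A_{\tau_2}-A_{\tau_3}|\lesssim\eps^3e^{-\tau_2/10}$ on $[0,\tau_2]$. Thus
$A_{\tau_2}$ converges, as $\tau_2\to\infty$, to a solution $A(\cdot,y)$.
Passing to the limit in the first inequality of \eqref{E:shadow} and applying
Minkowski's inequality, we obtain \eqref{E:wA}. Finally, \eqref{E:asym} follows
from \eqref{E:lens}, \eqref{E:wA}, and \eqref{E:v-w}.
\end{proof}

Conversely, ODE solutions are followed by small solutions to \eqref{E:NLS}. For
$\eps>0$, the function $W(s)=\eps^{-1}w(s/\eps^2)$ solves
\begin{equation}\label{E:W}
 \partial_sW=f_{\eps,s}(W):=U(e^{-s/\eps^2})f\bigl(U(-e^{-s/\eps^2})W\bigr).
\end{equation}

\begin{lemma}\label{L:finite}
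Let $Z\in C^1([0,s_1];\Sigma^k)$ solve $\partial_sZ=f(Z)$, and let
$s_0\in[0,s_1]$. Let $W_\eps$ solve \eqref{E:W} with $W_\eps(s_0)\to Z(s_0)$ in
$\Sigma^k$ as $\eps\to0$. Then $W_\eps$ exists on $[0,s_1]$ for small $\eps$,
and $W_\eps\to Z$ in $C([0,s_1];\Sigma^k)$.
\end{lemma}

\begin{proof}
The maps $f_{\eps,s}$ are Lipschitz on bounded subsets of $\Sigma^k$, uniformly
in $\eps$ and $s\ge0$. For each $s>0$, we have $U(\pm e^{-s/\eps^2})\to1$
strongly as $\eps\to0$. Hence
$\int_0^{s_1}\norm{f_{\eps,s}(Z)-f(Z)}_{\Sigma^k}ds\to0$ by dominated
convergence. The lemma follows from Gronwall's inequality.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
We use the first family of Section \ref{SS:real}. By \eqref{E:mass}, Proposition
\ref{P:global} applies with $C_0=1$.

Let $m\notin S$. By \eqref{E:ODEstab} and \eqref{E:ODEattr}, nonlinear
synchronization occurs, with the hyperplane $\{b_*=0\}$. By \eqref{E:wA} and
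\eqref{E:ODEstab},
\[
 \norm{u^-(t)}_{L^2}\le\norm{A^-(\tau)}_{L^2}+C\eps^3
 \le C\norm{A^-(0)}_{L^2}+C\eps^3\le C\bigl(\norm{u_0^-}_{L^2}+\eps^3\bigr).
\]
Since $b_*=A^+_{N/2}$ and $A(0,\cdot)$ is bounded, \eqref{E:ODEattr} shows that
$A^-(\tau,y)\to0$ uniformly on $\Omega_\delta$. Then \eqref{E:sync} follows from
\eqref{E:asym}.

Let $m\in S$. The solution $A$ of Proposition \ref{P:cons} (2) violates the
Lyapunov stability. Translate it in time so that $|A^-(0)|\le\delta$. Take a
nonzero real $\chi\in C_c^\infty(\R)$ and put
\[
 Z(s,y)=\chi(y)A(\chi(y)^2s),\qquad\varphi=e^{ix^2/4}U(-1)Z(0).
\]
Then $\partial_sZ=f(Z)$ and
$\norm{\varphi^-}_{L^2}\le\delta\norm{\chi}_{L^2}=\delta\norm{\varphi}_{L^2}$.
By dominated convergence, there is $s_1>0$ with
$\norm{Z^+(s_1)}_{L^2}<\delta\norm{\varphi}_{L^2}$. The datum $u_0=\eps\varphi$
corresponds to $W(0)=Z(0)$. Lemma \ref{L:finite} therefore gives
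$\norm{u^+(t)}_{L^2}\le\delta\norm{u_0}_{L^2}$ at $t=\exp(s_1/\eps^2)-1$, for
all small $\eps$.
\end{proof}

\section{Proof of Theorem \ref{T:B}}\label{S:B}

We use the second family of Section \ref{SS:real}. Part (1) follows from
Propositions \ref{P:grow} (1) and \ref{P:global}, together with the symmetry
$u(t)\mapsto\ol{u(-t)}$. Part (2) follows from Proposition \ref{P:grow} (2) and
the next result.

\begin{proposition}\label{P:blow}
If \eqref{E:ODE} has a nonzero solution satisfying \eqref{E:DSS} with
$\Gamma>1$, then the conclusion of Theorem \ref{T:B} (2) holds.
\end{proposition}

Let $A$ be this solution and put $B(\sigma)=A(-\sigma)$. Then
\[
 B'=-f(B),\qquad B(\sigma)=\sigma^{-1/2}p(\log\sigma),
\]
where $p$ is smooth, nowhere zero, and periodic with period
$\varpi=2\log\Gamma$. Let $\mathcal P$ be the space of $\C^N$-valued polynomials
in $r\in\R$ with smooth $\varpi$-periodic coefficients. Equivalently,
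$\mathcal P$ consists of the smooth functions annihilated by a power of the
operator $\mathsf Dq(r)=q(r+\varpi)-q(r)$.

\begin{lemma}\label{L:floquet}
For $\beta\in\R$ and $q\in\mathcal P$, there is $\tilde q\in\mathcal P$ such
that $\mathcal L\tilde q:=\tilde q'+\beta\tilde q+Df(p)\tilde q=-q$.
\end{lemma}

\begin{proof}
Let $q_1$ be any solution, and let $\mathsf D^jq=0$. Since $\mathsf D$ commutes
with $\mathcal L$, we have $\mathsf D^jq_1\in\ker\mathcal L$. This kernel is
finite dimensional and $\mathsf D$-invariant. So it is the direct sum of an
invariant subspace on which $\mathsf D$ is nilpotent and one on which
$\mathsf D$ is invertible. Write $\mathsf D^jq_1=q_2+\mathsf D^jq_3$
accordingly. Then $\tilde q=q_1-q_3$ is a solution and belongs to $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:blow}]
Put $z(\sigma,y)=\eps^{-1}v(\eps^{-2}(1-\sigma),y)$ for $0<\sigma\le1$. The
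equation \eqref{E:vw} becomes
\begin{equation}\label{E:z}
 \mathcal E(z):=\partial_\sigma z+ih\,\partial_y^2z+f(z)=0,\qquad
 h(\sigma)=\eps^{-2}e^{(\sigma-1)/\eps^2}.
\end{equation}
We have $\int_0^1h\le1$ and $h'=\eps^{-2}h$. For $j\ge1$ and $l\ge0$, the
function $\eps^{-2l}h^j$ tends to zero uniformly on $[0,\frac12]$ as $\eps\to0$.
We construct a solution that is singular at $\sigma=0$. Fix $k\ge1$, and let
$J\ge3k$ be an integer to be chosen in Step 4, independently of $\eps$. Below,
$o(1)$ refers to the limit $\eps\to0$.

\smallskip
\noindent{\bf Step 1} (the leading profile). Let $\varrho=\sigma+y^4$. Take
$\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac12]$, and set
\[
 Z_0(\sigma,y)=\chi(y)\,B\bigl(1-\chi(y)^2+\chi(y)^2\varrho\bigr).
\]
This function is smooth on $[0,1]\times\R$ except at $(0,0)$. It solves
$\partial_\sigma Z_0+f(Z_0)=0$, and it equals $B(\varrho)$ for $|y|\le\frac12$.
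For functions supported in $|y|\le1$, we use the norms
\[
 \norm{\phi}_{\mu,I}=\max_{0\le l\le I}\ \sup_{0<\sigma\le1/2,\ |y|\le1}
 \varrho^{\,l/4-\mu}|\partial_y^l\phi| .
\]
The weights $\mu$ add under multiplication, and $\partial_y$ lowers the weight
by $\frac14$. We have $\norm{Z_0}_{-1/2,I}<\infty$ for all $I$.

\smallskip
\noindent{\bf Step 2} (correction near the singular point). Let
$\mathcal T^\mu$ be the set of finite sums of terms
\[
 c\,y^\alpha\varrho^\beta q(\log\varrho),\qquad
 c=\eps^{-2l}h^j\ \ (j\ge1,\ l\ge0),\quad\alpha\in\Z_{\ge0},\quad
 \beta+\tfrac\alpha4\ge\mu,
\]
with $q\in\mathcal P$ independent of $\eps$. Then
$\partial_y\mathcal T^\mu\subset\mathcal T^{\mu-1/4}$, and
$\mathcal E(B(\varrho))=ih\,\partial_y^2B(\varrho)\in\mathcal T^{-1}$.

Suppose that $\zeta\in\mathcal T^0$ and
$\mathcal E(B(\varrho)+\zeta)\in\mathcal T^{\mu-1}$ for some $\mu\ge0$. For each
term $cy^\alpha\varrho^{\beta-1}q(\log\varrho)$ of this error, take $\tilde q$
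from Lemma \ref{L:floquet}. Let $\zeta_1\in\mathcal T^\mu$ be the sum of the
terms $cy^\alpha\varrho^\beta\tilde q(\log\varrho)$. Since
$Df(B(\varrho))=\varrho^{-1}Df(p(\log\varrho))$ and $c$ is real, we get
\begin{align*}
 \mathcal E(B+\zeta+\zeta_1)={}&\sum c'y^\alpha\varrho^\beta\tilde q(\log\varrho)
 +ih\,\partial_y^2\zeta_1\\
 &+\bigl(f(B+\zeta+\zeta_1)-f(B+\zeta)-Df(B)\zeta_1\bigr).
\end{align*}
Every trilinear term in the last bracket contains $\zeta_1$ and at most one
factor $B$. Hence the right hand side belongs to $\mathcal T^{\mu-1/2}$. We have
thus gained $\frac12$ in the weight.

Put $M=2J+k$. Starting from $\zeta=0$, after finitely many steps we find
$\zeta\in\mathcal T^0$ with $\mathcal E(B(\varrho)+\zeta)\in\mathcal T^{M+1}$.
Take $\chi_1\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ near $0$, and set
$Z^{(0)}=Z_0+\chi_1\zeta$. Where $\chi_1$ is not locally equal to $1$, the
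function $\varrho$ is bounded below, and every term of $\mathcal E(Z^{(0)})$
carries a factor $\eps^{-2l}h^j$ with $j\ge1$. The powers of $\log\varrho$ are
absorbed by the margin in the weights. Consequently, for every $I$,
\begin{equation}\label{E:step2}
 \norm{Z^{(0)}-Z_0}_{-1/2,I}+\norm{\mathcal E(Z^{(0)})}_{M,I}=o(1).
\end{equation}

\smallskip
\noindent{\bf Step 3} (flatness in time). For $0\le j<J$, define
\[
 \zeta^{(j)}=-\int_0^\sigma\mathcal E(Z^{(j)})(\sigma',y)\,d\sigma',\qquad
 Z^{(j+1)}=Z^{(j)}+\zeta^{(j)} .
\]
Put $I_j=k+2(J-j)$. We claim that, for $0\le j\le J$,
\begin{equation}\label{E:step3}
 \norm{Z^{(j)}-Z_0}_{-1/2,I_j}
 +\norm{\sigma^{-j}\mathcal E(Z^{(j)})}_{M-j,I_j}=o(1).
\end{equation}
The case $j=0$ is \eqref{E:step2}. Assume \eqref{E:step3} for some $j<J$. Since
$M-j\ge I_j/4$ and $\varrho$ is increasing in $\sigma$, integration gives
$\norm{\sigma^{-j-1}\zeta^{(j)}}_{M-j,I_j}=o(1)$. Further,
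\[
 \mathcal E(Z^{(j+1)})=ih\,\partial_y^2\zeta^{(j)}
 +f(Z^{(j)}+\zeta^{(j)})-f(Z^{(j)}).
\]
The right hand side costs at most two derivatives and one power of $\varrho$.
This proves the claim.

Let $Z=Z^{(J)}$. As $\varrho\ge\sigma$, for small $\eps$ and
$0<\sigma\le\frac12$ we have
\begin{equation}\label{E:Z}
 \norm{\partial_y^lZ(\sigma)}_{L^\infty}\le C\sigma^{-\frac12-\frac l4}\quad(l\le k),
 \qquad\norm{\mathcal E(Z)(\sigma)}_{\Sigma^k}\le o(1)\,\sigma^J .
\end{equation}
Here $C$ depends only on $Z_0$ and $k$. In particular, it is independent of $J$.

\smallskip
\noindent{\bf Step 4} (an exact solution). The function $z=Z+\phi$ solves
\eqref{E:z} on $(0,\frac12]$ if
\begin{equation}\label{E:fix}
 \phi(\sigma)=-\int_0^\sigma U\Bigl(-\int_{\sigma'}^\sigma h\Bigr)
 \bigl(f(Z+\phi)-f(Z)+\mathcal E(Z)\bigr)(\sigma')\,d\sigma' .
\end{equation}
We work in the unit ball of the space of $\phi\in C((0,\frac12];\Sigma^k)$ with
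the norm
\[
 \norm{\phi}_Y=\sup_{0<\sigma\le1/2}\ \max_{0\le j\le k}
 \sigma^{j-J}\norm{\phi(\sigma)}_{\Sigma^j},\qquad\Sigma^0=L^2 .
\]
For $\phi_1,\phi_2$ in this ball and $0\le j\le k$, we claim that
\begin{equation}\label{E:contr}
 \norm{f(Z+\phi_1)-f(Z+\phi_2)}_{\Sigma^j}
 \le C\sigma^{J-j-1}\norm{\phi_1-\phi_2}_Y,
\end{equation}
with $C$ independent of $J$. Indeed, by \eqref{E:Z}, the terms with two factors
$Z$ are bounded by
\[
 C\sum_{l\le j}\sigma^{-1-\frac l4}\norm{\phi_1-\phi_2}_{\Sigma^{j-l}}
 \le C\sigma^{J-j-1}\norm{\phi_1-\phi_2}_Y .
\]
Since $\Sigma^k$ is an algebra, the other terms are bounded in $\Sigma^k$ by
$C\sigma^{-\frac12-\frac k4+2(J-k)}\norm{\phi_1-\phi_2}_Y$. The exponent is at
least $J-1$ because $J\ge3k$. This proves \eqref{E:contr}.

The operators $U(t)$, $|t|\le1$, are uniformly bounded on each $\Sigma^j$. Hence
the right hand side of \eqref{E:fix} has Lipschitz constant at most $C/(J-k)$ in
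$Y$. We fix $J$ so that this is at most $\frac12$. By \eqref{E:Z}, for small
$\eps$ there is a fixed point, and $\norm{\phi}_Y=o(1)$. It follows from
\eqref{E:step3} that
\[
 |z(\sigma,0)|\ge|B(\sigma)|-o(1)\,\sigma^{-1/2}\gtrsim\sigma^{-1/2},\qquad
 \norm{z(\tfrac12)-Z_0(\tfrac12)}_{\Sigma^k}=o(1).
\]

\smallskip
\noindent{\bf Step 5} (continuation to the initial time). In the variable
$s=1-\sigma$, the function $W(s)=U(e^{-s/\eps^2})z(1-s)$ solves \eqref{E:W}, and
$W(\frac12)\to Z_0(\frac12)$ in $\Sigma^k$ as $\eps\to0$. We apply Lemma
\ref{L:finite} to $s\mapsto Z_0(1-s)$ with $s_0=s_1=\frac12$. It shows that $W$
extends to $s=0$ and that $W(0)\to Z_0(1)$ in $\Sigma^k$. Thus
$u_0=\eps e^{ix^2/4}U(-1)W(0)$ satisfies $\norm{u_0}_{\Sigma^k}\le C_k\eps$. The
corresponding solution exists for $\tau<\eps^{-2}$, that is, for
$t<T=\exp(\eps^{-2})-1$. By Step 4, $|u(t,0)|\to\infty$ as $t\uparrow T$.
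\end{proof}

\end{document}
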